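\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Rotation distance on brooms and trivially perfect graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Distances in the graph of the associahedron of a graph $G$ count the rotations needed to change one search tree on $G$ into another. When $G$ is a complete split graph on $n$ vertices, these trees are brooms, and Cardinal, Pournin, and Valencia-Pabon compute their distance in time $O(n^{2+o(1)})$. We give an explicit formula for this distance and evaluate it in time $O(n\sqrt{\log(p+1)})$, where $p$ is the size of the clique. This is linear for stellohedra, and matches the Chan--P\u{a}tra\c{s}cu bound for counting inversions in the case of permutohedra. We also extend the $O(n^{2+o(1)})$ bound to all trivially perfect graphs. In contrast, we show that the problem is NP-complete on split graphs and on complete multipartite graphs, the latter being the graphs whose search trees are all brooms.
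\end{abstract}
\maketitle

\section{Introduction}\label{sec.intro}

The \emph{graph associahedron} $\mathcal{A}(G)$ of a connected graph $G$ is a polytope with one vertex for each search tree on $G$ and one edge for each rotation between two such trees \cite{CD06,Pos09}. Paths, complete graphs, and stars give rise to the classical associahedra, the permutohedra, and the stellohedra, respectively. The distance between two vertices in the graph of $\mathcal{A}(G)$ is called the \emph{rotation distance} of the corresponding trees. Its largest value has been determined or estimated for many families of graphs \cite{CPV22,MP15,Pou14,STT88}.

Here we consider the problem of computing the rotation distance of two given search trees. Ito, Kakimura, Kamiyama, Kobayashi, Maezawa, Nozaki, and Okamoto proved that it is NP-hard \cite{Ito23}, and Dorfer recently showed that this is already so when $G$ is a path \cite{Dor26}. The problem is fixed-parameter tractable in the distance, by a result of Cunha, Sau, Souza, and Valencia-Pabon \cite{CSSV25}.

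Polynomial cases are scarce. For complete graphs, one has to count the inversions of a permutation, which Chan and P\u{a}tra\c{s}cu do in time $O(n\sqrt{\log n})$ \cite{CP10}. The only other cases recorded in \cite{CSSV25,Ito23} are stars and, more generally, \emph{complete split graphs}, in which a non-empty clique $P$ is joined by all possible edges to an independent set $Q$. A search tree on such a graph is a \emph{broom}: a path that starts at the root, with all the remaining vertices attached to its other end. Cardinal, Pournin, and Valencia-Pabon \cite{CPV24} compute the rotation distance of these brooms in time $O(n^{2+o(1)})$ by means of a minimum cut.

We improve their theorem with respect to both the running time and the class of graphs. Our algorithms are deterministic and run on a word RAM with words of $\Theta(\log n)$ bits. In the first statement, the input consists of the set $P$ and the two brooms.

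\begin{thm}\label{thm.brooms}
Let $G$ be a complete split graph with $n$ vertices, $p$ of which form the clique $P$. Time $O(n\sqrt{\log(p+1)})$ suffices to compute the rotation distance of any two brooms on $G$.
\end{thm}

Distances in the stellohedron, that is, between partial permutations, can therefore be found in linear time. This is optimal, and the same holds for every fixed $p$. For unbounded $p$ we do not prove an unconditional lower bound. However, the problem contains that of counting the inversions in about $n/p$ permutations of length $p$, and Theorem~\ref{thm.brooms} matches the bound that \cite{CP10} gives for this task (see Remark~\ref{rem.inv}).\footnote{A refined bound $O(p+|Q|^{2+o(1)})$ is stated at the end of \cite{CPV24}. The argument given there does not account for the time needed to count the inversions within $P$. Our bound includes that time.}

A connected graph is \emph{trivially perfect} when its vertices can be arranged in a rooted tree so that two of them are adjacent exactly when one is an ancestor of the other. Equivalently, it has no induced path or cycle on four vertices \cite{Gol78,YCC96}. Complete split graphs arise when this rooted tree is a broom, and all connected threshold graphs are trivially perfect as well. The associahedra of trivially perfect graphs are known to have diameter linear in the number of edges \cite{CPV22} but, as far as we know, no polynomial algorithm was available for their distances.

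\begin{thm}\label{thm.tp}
Let $G$ be a connected trivially perfect graph with $n$ vertices. A shortest sequence of rotations between any two search trees on $G$ can be found in time $O(n^{2+o(1)})$.
\end{thm}

One would like to go further and treat all split graphs (those whose vertices can be partitioned into a clique and an independent set), or all the graphs whose search trees are all brooms. The latter are the complete multipartite graphs. Neither extension is possible unless $\mathrm{P}=\mathrm{NP}$.

\begin{thm}\label{thm.hard}
Deciding whether two search trees on $G$ are within a given rotation distance is NP-complete when $G$ is a split graph, and also when $G$ is a complete multipartite graph.
\end{thm}

Split graphs have no induced cycle on four vertices, and complete multipartite graphs have no induced path on four vertices. Hence, both of the exclusions that define the class in Theorem~\ref{thm.tp} are needed.

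Our approach builds on that of \cite{CPV24}, where the rotations are counted for each pair of vertices in terms of $0/1$ variables that record which vertices of $Q$ become leaves. We give every vertex an integer label instead. The resulting lower bound is not always attained by the natural sequence of rotations, but an exchange argument shows that it is attained at some optimal labeling. For brooms, we then observe that the quadratic part of the model can be replaced by a function of the number of non-zero variables, so that sorting takes the place of the minimum cut.

In Section~\ref{sec.orders}, we translate rotations into swaps in linear orders. The model is presented in Section~\ref{sec.model} and minimized in Section~\ref{sec.cut}, which proves Theorem~\ref{thm.tp}. The formula for brooms and Theorem~\ref{thm.brooms} are established in Section~\ref{sec.brooms}, and Theorem~\ref{thm.hard} in Section~\ref{sec.hard}.

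\section{Search trees, orders, and swaps}\label{sec.orders}

Let $G$ be a connected graph on a set $V$ of $n$ vertices. A \emph{search tree} on $G$ is made of a root $r\in V$, to which a search tree on each connected component of $G-r$ is attached. The \emph{tube} of a vertex is the vertex set of the subtree rooted at it. The tubes determine the tree. If $v$ is a child of $u$, then exactly one other search tree has all the same tubes apart from that of $v$, and passing to this tree is the \emph{rotation} of $u$ and $v$ (see \cite{CPV24,MP15}). We write $\dist(T_1,T_2)$ for the rotation distance.

By an \emph{order} we mean a linear order on $V$, pictured from top to bottom. The words \emph{above} and \emph{below} always refer to an order and are meant strictly. An order $\pi$ defines a search tree $T(\pi)$, in which the topmost vertex is chosen as the root at each step of the recursion. The tube of $u$ in $T(\pi)$ is the component of $u$ in the subgraph induced by $u$ and the vertices below it. The orders $\pi$ such that $T(\pi)=T$ are the \emph{linear extensions} of $T$, in which each vertex is above its children.

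\begin{defn}
A \emph{swap} exchanges two consecutive vertices $u$ and $v$ of an order. It is \emph{paid} if $u$ and $v$ are in the same component of the subgraph of $G$ induced by $u$, $v$, and the vertices below them. Otherwise, it is \emph{free}.
\end{defn}

The following is a form of the standard correspondence between the permutohedron and $\mathcal{A}(G)$.

\begin{prop}\label{prop.swaps}
The least number of paid swaps in a sequence of swaps from an order $\pi_1$ to an order $\pi_2$ is $\dist(T(\pi_1),T(\pi_2))$.
\end{prop}
\begin{proof}
Swap a vertex $u$ with the vertex $v$ just below it. Only the tubes of $u$ and $v$ can be affected, and they are not if the swap is free. If it is paid, let $C$ be the component that contains $u$ and $v$. Then $C$ remains a tube, while the component of $v$ in $C-u$ is replaced by that of $u$ in $C-v$. This is the rotation of $u$ and $v$.

Conversely, if $v$ is a child of $u$ in $T$, then $v$ is just below $u$ in some linear extension of $T$, so every rotation comes from a paid swap. Any two linear extensions of $T$ are connected by swaps through linear extensions of $T$, and these swaps are free because they do not change the tree.
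\end{proof}

From now on, $\pi_1$ and $\pi_2$ are linear extensions of two given search trees $T_1$ and $T_2$. They are obtained in time $O(n)$ by traversing the trees. For distinct vertices $u$ and $v$, denote by $a(u,v)$ the number of indices $i\in\{1,2\}$ such that $u$ is above $v$ in $\pi_i$. The pair $\{u,v\}$ is an \emph{inversion} when $a(u,v)=1$. We set $\iota(u,v)=1$ in this case and $\iota(u,v)=0$ otherwise, and we write $\inv(X)$ for the number of inversions contained in a set $X$. When $a(u,v)=2$, we say that $u$ \emph{dominates} $v$ and write $u\succ v$. This relation is transitive and
\begin{equation}\label{eq.a}
a(u,v)=\iota(u,v)+2[u\succ v],
\end{equation}
where a bracket is $1$ if the condition it contains holds and $0$ otherwise.

\section{A labeling model for rotation distance}\label{sec.model}

In this section and the next, $G$ is a connected trivially perfect graph and $F$ is a rooted tree that represents it as in the introduction. Ancestors are always taken in $F$, and a vertex counts as its own ancestor. Let $h(u)$ be the number of ancestors of $u$, and $h(u,v)$ the number of common ancestors of $u$ and $v$.

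\begin{lem}\label{lem.free}
A swap of $u$ and $v$ is free if and only if all their common ancestors are above both of them.
\end{lem}
\begin{proof}
If one of $u$ and $v$ is an ancestor of the other, then the swap is paid and the condition fails. Otherwise, every common ancestor is adjacent to both $u$ and $v$, and the set of the common ancestors separates $u$ from $v$ in $G$.
\end{proof}

A \emph{labeling} assigns to each vertex $u$ an integer $\ell(u)$ such that $0\leq\ell(u)<h(u)$. Informally, $\ell(u)$ is the number of ancestors, starting from the root of $F$, that $u$ gets below. Put $x_{u,v}=[\ell(u)\geq h(u,v)]$ and define the cost of a pair of distinct vertices as
$$
c_\ell(u,v)=
\begin{cases}
0 & \text{if } x_{u,v}=x_{v,u}=1,\\
a(u,v) & \text{if } x_{u,v}=1 \text{ and } x_{v,u}=0,\\
a(v,u) & \text{if } x_{u,v}=0 \text{ and } x_{v,u}=1,\\
\iota(u,v) & \text{if } x_{u,v}=x_{v,u}=0.
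\end{cases}
$$
Let $f(\ell)$ be the sum of these costs over all unordered pairs.

\begin{lem}\label{lem.lower}
For any sequence of swaps from $\pi_1$ to $\pi_2$, there is a labeling $\ell$ such that at least $f(\ell)$ of the swaps are paid.
\end{lem}
\begin{proof}
Let $\ell(u)$ be the largest $j$ such that, in some order of the sequence, $u$ is below its $j$ ancestors closest to the root of $F$. Then $\ell(u)<h(u)$. Moreover, $x_{u,v}=1$ exactly when $u$ is at some time below all the common ancestors of $u$ and $v$.

We show that each pair $\{u,v\}$ undergoes at least $c_\ell(u,v)$ paid swaps. There is nothing to prove if $x_{u,v}=x_{v,u}=1$, so assume by symmetry that $x_{v,u}=0$. By Lemma~\ref{lem.free}, all the swaps of $u$ and $v$ are paid. There are at least $\iota(u,v)$ of them, which settles the case $x_{u,v}=0$. If $x_{u,v}=1$, consider a time when $u$ is below all the common ancestors. Since $v$ is not, $u$ is then below $v$. The two vertices are swapped before that time if $u$ is above $v$ in $\pi_1$, and after that time if $u$ is above $v$ in $\pi_2$. This makes $a(u,v)$ swaps.
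\end{proof}

For the converse, we need a condition on the labeling.

\begin{defn}
A labeling $\ell$ is \emph{regular} if there are no two vertices $u\succ v$ such that $\ell(v)<\ell(u)<h(u,v)$.
\end{defn}

\begin{lem}\label{lem.upper}
If $\ell$ is regular, then some sequence of swaps from $\pi_1$ to $\pi_2$ has at most $f(\ell)$ paid swaps.
\end{lem}
\begin{proof}
Let $\pi_i'$ be the order in which the labels are non-decreasing from top to bottom and vertices with the same label are arranged as in $\pi_i$. We go from $\pi_i$ to $\pi_i'$ as follows. For $j=0,1,2,\ldots$, take the vertices labeled $j$ from top to bottom, and move each of them up until no vertex with a larger label is above it. The sequence goes from $\pi_1$ to $\pi_1'$ in this way, then to $\pi_2'$ by swapping once each inversion whose vertices have the same label, and finally to $\pi_2$ by running the procedure for $\pi_2$ backwards.

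Whenever two vertices $u$ and $v$ are swapped, all the vertices with a label less than $\min\{\ell(u),\ell(v)\}$ are above them. A common ancestor $z$ of $u$ and $v$ satisfies $\ell(z)<h(z)\leq h(u,v)$. Hence, if $x_{u,v}=x_{v,u}=1$, then the swaps of $u$ and $v$ are free by Lemma~\ref{lem.free}.

Any other pair $\{u,v\}$ is swapped exactly $c_\ell(u,v)$ times. Indeed, assume that $\ell(u)\geq\ell(v)$, so that $x_{v,u}=0$. If the labels are equal, then $x_{u,v}=0$ and there are $\iota(u,v)$ swaps. If $\ell(u)>\ell(v)$, there are $a(u,v)$ swaps, which is the cost of the pair when $x_{u,v}=1$. When $x_{u,v}=0$, regularity implies that $u$ does not dominate $v$, and $a(u,v)=\iota(u,v)$ by \eqref{eq.a}.
\end{proof}

The next lemma shows that regularity can be obtained at no cost.

\begin{lem}\label{lem.exchange}
Suppose that $u\succ v$ and $\ell(v)<\ell(u)<h(u,v)$. Exchanging the labels of $u$ and $v$ results in a labeling $\ell'$ such that $f(\ell')\leq f(\ell)$.
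\end{lem}
\begin{proof}
Both labels are less than $h(u,v)$, which is at most $h(u)$ and $h(v)$. Hence, $\ell'$ is a labeling and the cost of $\{u,v\}$ does not change. It suffices to show that $c_\ell(u,w)+c_\ell(v,w)$ does not increase for any third vertex $w$.

If $h(u,w)$ and $h(v,w)$ are both at least $h(u,v)$, then $x_{u,w}=x_{v,w}=0$ for both labelings and neither cost changes. Otherwise, as $F$ is a tree, $h(u,w)$ and $h(v,w)$ have the same value $d$. In particular, $x_{w,u}=x_{w,v}$. Again nothing changes unless $\ell(v)<d\leq\ell(u)$, in which case $(x_{u,w},x_{v,w})$ goes from $(1,0)$ to $(0,1)$.

If $\ell(w)\geq d$, the sum of the two costs then goes from $a(w,v)$ to $a(w,u)$. This is not an increase because, in each of $\pi_1$ and $\pi_2$, a vertex above $u$ is also above $v$. If $\ell(w)<d$, the sum goes from $a(u,w)+\iota(v,w)$ to $\iota(u,w)+a(v,w)$. By \eqref{eq.a}, it varies by $2[v\succ w]-2[u\succ w]$, which is not positive as domination is transitive.
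\end{proof}

\begin{thm}\label{thm.model}
The rotation distance of $T_1$ and $T_2$ is the minimum of $f$ over all labelings.
\end{thm}
\begin{proof}
Let $\rho(u)$ be the position of $u$ in $\pi_1$, counted from the top. Among the labelings that minimize $f$, choose one that maximizes $\sum_u\rho(u)\ell(u)$. The exchange of Lemma~\ref{lem.exchange} would increase this sum, so the labeling is regular. The result follows from Proposition~\ref{prop.swaps} and Lemmas~\ref{lem.lower} and~\ref{lem.upper}.
\end{proof}

\section{Rotation distance and cuts in a layered network}\label{sec.cut}

We now minimize $f$. The encoding of pairwise costs by cuts goes back to Picard and Ratliff \cite{PR75}, and we represent an integer label by a chain of nodes as Ishikawa does in \cite{Ish03}.

The directed network $H$ has a source $s$, a sink $t$, and a node $(u,j)$ for each vertex $u$ and each integer $j$ such that $1\leq j<h(u)$. By convention, $(u,h(u))$ is another name for $t$. For $2\leq j<h(u)$, there is an arc of capacity $n^2$ from $(u,j)$ to $(u,j-1)$. In addition, for any two vertices $u$ and $v$ such that $u$ is above $v$ in $\pi_1$, with $d=h(u,v)$, there are
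\begin{enumerate}
\item[(i)] an arc of capacity $a(u,v)$ from $(u,d)$ to $(v,d)$, and
\item[(ii)] an arc of capacity $\iota(u,v)$ from $s$ to $(u,d)$.
\end{enumerate}
A \emph{cut} is a set of nodes that contains $s$ but not $t$. Its \emph{value} is the total capacity of the arcs that leave it.

\begin{lem}\label{lem.cut}
The minimum cuts of $H$ are the sets
$$
X_\ell=\{s\}\cup\{(u,j):1\leq j\leq\ell(u)\}
$$
where $\ell$ minimizes $f$, and their value is $\dist(T_1,T_2)$.
\end{lem}
\begin{proof}
The sets $X_\ell$, where $\ell$ is any labeling, are exactly the cuts left by no arc of capacity $n^2$. The arcs (i) and (ii) of a pair contribute
$$
a(u,v)\,x_{u,v}(1-x_{v,u})+\iota(u,v)(1-x_{u,v})
$$
to the value of $X_\ell$. As $u$ is above $v$ in $\pi_1$, we have $a(v,u)=\iota(u,v)$, and this expression is $c_\ell(u,v)$ in all four cases. Hence, $X_\ell$ has value $f(\ell)$. The zero labeling gives the value $\inv(V)<n^2$, so no cut of another form is minimum. We conclude by Theorem~\ref{thm.model}.
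\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.tp}]
The tree $F$ can be found in time linear in the size of $G$ \cite{YCC96}. The numbers $h(u,v)$ and the network $H$, which has $O(n^2)$ nodes and arcs, are then computed in time $O(n^2)$. A maximum flow in a network with $m$ arcs and polynomially bounded integer capacities can be found deterministically in time $m^{1+o(1)}$ \cite{vdB23,Chen22}. This yields the distance.

The nodes from which $t$ cannot be reached in the residual network form a minimum cut $X_\ell$ that contains all the others. The labeling $\ell$ is regular, since otherwise Lemma~\ref{lem.exchange} would provide a minimizer of $f$ that gives some vertex a larger label. The sequence built in the proof of Lemma~\ref{lem.upper} has $O(n^2)$ swaps and can be listed in time $O(n^2)$. Discard the free swaps for which $x_{u,v}=x_{v,u}=1$. Exactly $f(\ell)=\dist(T_1,T_2)$ swaps remain. By Proposition~\ref{prop.swaps} they are all paid, and they describe a shortest sequence of rotations.
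\end{proof}

\begin{rem}
The exponent $2$ cannot be lowered when $G$ is given by its adjacency matrix. Let $\pi_2$ be the reverse of $\pi_1$. On the complete graph, the distance is $\binom{n}{2}$. Now delete an edge $uv$, where $u$ and $v$ are neither the two topmost nor the two bottommost vertices of $\pi_1$. The graph remains trivially perfect and the two search trees do not change. Labeling $u$ and $v$ by $n-2$ and the other vertices by $0$ shows that the distance decreases. Hence, $\binom{n}{2}-2$ entries have to be read. We do not know whether a running time almost linear in the number of edges can be achieved on sparse trivially perfect graphs.
\end{rem}

\section{Rotation distance and dominance counting}\label{sec.brooms}

In this section, $G$ is a complete split graph with clique $P$ of size $p\geq1$ and independent set $Q$ of size $q$. We take for $F$ a path through $P$ with the vertices of $Q$ attached to its last vertex.

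Replacing by $0$ all the labels less than $p$ does not increase $f$. Indeed, if $u$ and $v$ are in $Q$, then $h(u,v)=p$ and their cost is unchanged. In any other pair one vertex, say $v$, is an ancestor of the other, so that $x_{v,u}=0$, and the cost either stays the same or goes from $a(u,v)$ to $\iota(u,v)$. We may therefore assume that $\ell$ is equal to $p$ on a subset $S$ of $Q$ and to $0$ elsewhere. By \eqref{eq.a} and Theorem~\ref{thm.model}, $\dist(T_1,T_2)$ is the minimum over $S\subseteq Q$ of
\begin{equation}\label{eq.g}
g(S)=\inv(V)-\inv(S)+2\,\bigl|\{(u,v)\in S\times(V\setminus S):u\succ v\}\bigr|.
\end{equation}
This is essentially the model of \cite[Section 3]{CPV24}.

For a vertex $u$ of $Q$, let $\alpha(u)$ and $\beta(u)$ be the numbers of vertices that $u$ dominates in $P$ and in $Q$, respectively, and put $\gamma(u)=2\alpha(u)+\beta(u)$.

\begin{thm}\label{thm.formula}
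If $\gamma_1\leq\cdots\leq\gamma_q$ are the values of $\gamma$ on $Q$, listed with multiplicity, then
$$
\dist(T_1,T_2)=\inv(V)+\min_{0\leq k\leq q}\left(\gamma_1+\cdots+\gamma_k-\binom{k}{2}\right).
$$
\end{thm}
\begin{proof}
Let $e(S)$ be the number of pairs $(u,v)$ in $S\times(Q\setminus S)$ such that $u\succ v$. In a pair that is not an inversion, exactly one vertex dominates the other. Hence,
$$
\sum_{u\in S}\beta(u)=\binom{|S|}{2}-\inv(S)+e(S).
$$
The last term of \eqref{eq.g} is $2e(S)+2\sum_{u\in S}\alpha(u)$. It follows that
\begin{equation}\label{eq.gt}
g(S)=\tilde{g}(S)+e(S),\quad\text{where}\quad
\tilde{g}(S)=\inv(V)+\sum_{u\in S}\gamma(u)-\binom{|S|}{2}.
\end{equation}
Among the sets of size $k$, the function $\tilde{g}$ is minimized by a set $S_k$ of $k$ vertices with the smallest values of $\gamma$. If $u$ and $v$ belong to $Q$ and $u\succ v$, then $\gamma(v)<\gamma(u)$ by transitivity. Therefore $e(S_k)=0$. As $e$ is non-negative, $g$ and $\tilde{g}$ have the same minimum, which is the announced one.
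\end{proof}

For instance, suppose that $G$ is a star, that its center is at the bottom of both orders, and that $Q$ is reversed. Then $\inv(V)=\binom{q}{2}$ and $\gamma$ is constantly $2$. The distance is the smaller of $\binom{q}{2}$ and $2q$, in agreement with \cite{CPV24,MP15}.

To evaluate the formula, we use the following case of offline orthogonal range counting.

\begin{thm}[Chan and P\u{a}tra\c{s}cu \cite{CP10}]\label{thm.cp}
Given two linear orders on a set of $N\geq2$ elements, as lists, one can compute for every element how many elements it dominates and how many dominate it, in total time $O(N\sqrt{\log N})$.
\end{thm}

Applying this to $V$ and to $Q$ gives $\inv(V)$ and $\gamma$, whose values are at most $2n$ and can be bucket sorted. The distance is thus obtained from two dominance counts and $O(n)$ further operations, hence in time $O(n\sqrt{\log n})$. In order to replace $\log n$ by $\log(p+1)$, we show that $\gamma$ is only needed on a set with few inversions.

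For a vertex $u$ of a set $X\subseteq V$, let $r_1(u)$ and $r_2(u)$ be its positions from the top in the restrictions of $\pi_1$ and $\pi_2$ to $X$, and let $\delta(u)=|r_1(u)-r_2(u)|$. The set $X$ will be specified each time. Note that $u$ belongs to at least $\delta(u)$ inversions within $X$. The comparisons between inversions and displacements made below are in the spirit of those of Diaconis and Graham \cite{DG77}.

\begin{lem}\label{lem.locate}
One can find in time $O(n)$ a subset $R$ of $Q$ such that
\begin{enumerate}
\item[(i)] any vertex of $Q$ that dominates a vertex of $R$ belongs to $R$,
\item[(ii)] $\inv(R)\leq24pq$, and
\item[(iii)] $Q\setminus S\subseteq R$ whenever $S$ minimizes $g$.
\end{enumerate}
\end{lem}
\begin{proof}
Positions are taken in $Q$. For $0\leq t\leq q$, let $R_t$ be the set of the vertices of $Q$ whose two positions are at most $t$, and let $\Delta(t)$ be the sum of $\delta$ over $R_t$. We take $R=R_t$ for the largest $t$ such that $\Delta(t)\leq6pq$. This set is found by one scan, and it satisfies (i).

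If $\{u,v\}$ is an inversion with $r_1(u)<r_1(v)$, then $r_2(u)>r_2(v)$ and
$$
r_1(v)-r_1(u)<\delta(u)+\delta(v)\leq2\max\{\delta(u),\delta(v)\}.
$$
Charge each inversion in $R$ to a vertex of the pair where $\delta$ is largest. A vertex $u$ is charged at most $4\delta(u)$ times, and (ii) follows.

Now let $S$ minimize $g$ and assume that $K=Q\setminus S$ is not empty. Fix $i\in\{1,2\}$ and add to $S$ the vertex $v$ of $K$ that is lowest in $\pi_i$. As $v$ dominates no vertex of $K$, the new pairs in the last term of \eqref{eq.g} contribute at most $2p$. On the other hand, each vertex of $S$ above $v$ in $\pi_i$ either forms an inversion with $v$ or dominates it, and accounts for a decrease of at least $1$. By minimality, there are at most $2p$ such vertices. Therefore, $K\subseteq R_t$ for $t=\min\{q,|K|+2p\}$.

It remains to check that $\Delta(t)\leq6pq$ for this $t$. We have
\begin{equation}\label{eq.gQ}
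g(Q)=\inv(P)+\sum_{u\in Q}\sum_{v\in P}a(u,v)\leq\inv(P)+2pq,
\end{equation}
whereas $g(S)\geq\inv(P)+\inv(Q)-\inv(S)$. Since $g(S)\leq g(Q)$, at most $2pq$ inversions in $Q$ meet $K$, and the sum of $\delta$ over $K$ is at most $4pq$. The set $R_t\setminus K$ has at most $t-|K|\leq2p$ vertices, which contribute at most $2pq$.
\end{proof}

Elmasry has shown that the total number of inversions can be computed faster when it is small \cite{Elm15}. We need the corresponding statement for the individual counts.

\begin{lem}\label{lem.adaptive}
Given an integer $b\geq2$ and a set $X\subseteq V$ such that $\inv(X)\leq bn$, one can compute for every $u\in X$ how many vertices of $X$ dominate $u$, in total time $O(n\sqrt{\log b})$.
\end{lem}
\begin{proof}
We build sets $X=X_1\supseteq X_2\supseteq\cdots$ such that $|X_j|\leq n/2^{j-1}$, until one is empty. Round $j$ selects $X_{j+1}$. It counts the vertices of $X_j$ that dominate each vertex of $X_j\setminus X_{j+1}$, and the vertices of $X_j\setminus X_{j+1}$ that dominate each vertex of $X_{j+1}$. Summing over the rounds gives the desired numbers.

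In round $j$, positions are taken in $X_j$. Let $N=|X_j|$ and $B=2^{j+1}b$. If $N\leq B$, apply Theorem~\ref{thm.cp} to $X_j$ and stop. Otherwise, say that $u$ \emph{straddles} the integer $t$ when one of its positions is at most $t$ and the other is greater. Each vertex $u$ straddles $\delta(u)$ integers and the sum of $\delta$ over $X_j$ is at most $2\inv(X_j)\leq2bn$. In time $O(N)$ we compute, by prefix sums, how many vertices straddle each integer, and select a residue class modulo $B$ over which these numbers sum to at most $2bn/B=n/2^j$. Cut $\{1,\ldots,N\}$ after each integer of that class into intervals of length at most $B$. Call a vertex \emph{local} when its two positions are in the same interval, and let $X_{j+1}$ consist of the other vertices. There are at most $n/2^j$ of them.

For an interval $J$, let $Y_J$ be the set of the vertices whose larger position is in $J$. These sets partition $X_j$ and have size at most $2B$. Their two orders are extracted by scanning $X_j$. A local vertex $u$ of $Y_J$ is dominated by all the vertices in the sets of the earlier intervals, and by none in the sets of the later ones. Those that dominate it within $Y_J$ are counted by applying Theorem~\ref{thm.cp} to $Y_J$.

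Now let $u$ belong to $X_{j+1}$, with $r_1(u)<r_2(u)$, say. If $v$ is local and $r_1(v)<r_1(u)$, then $r_2(v)$ lies in an earlier interval than $r_2(u)$. Hence, the local vertices that dominate $u$ are those above it in $\pi_1$, and they are counted by a prefix sum.

Round $j$ takes time $O(N\sqrt{\log B})=O(2^{-j}n\sqrt{j+\log b})$, and these bounds sum to $O(n\sqrt{\log b})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.brooms}]
Let $R$ be the set from Lemma~\ref{lem.locate}. As $\tilde{g}\leq g$ and the two functions have the same minimum, any minimizer of $g$ minimizes $\tilde{g}$. Moreover, $\tilde{g}(Q)=g(Q)$. By \eqref{eq.gt} and assertion (iii) of that lemma,
\begin{equation}\label{eq.final}
\dist(T_1,T_2)=g(Q)+\min_{K\subseteq R}\left(\binom{q}{2}-\binom{q-|K|}{2}-\sum_{u\in K}\gamma(u)\right).
\end{equation}
For each size, the best set $K$ consists of the vertices of $R$ with the largest values of $\gamma$. Once $\gamma$ is known on $R$, the minimum is therefore found in time $O(n)$. The number $g(Q)$ is given by \eqref{eq.gQ}, where $\inv(P)$ is obtained from Theorem~\ref{thm.cp} and the double sum from a scan of each order.

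To compute $\alpha$, split $Q$ into $\lceil q/p\rceil$ groups of at most $p$ vertices. One scan of each order sorts all the groups and records how many vertices of $P$ are above each vertex. For a group $W$, the two orders on $P\cup W$ can then be formed in time $O(p)$. Applying Theorem~\ref{thm.cp} to $P\cup W$ and to $W$, and subtracting, gives $\alpha$ on $W$. The total time is $O(n\sqrt{\log(p+1)})$.

Finally, with positions taken in $Q$, inclusion--exclusion gives
$$
\beta(u)=q+1-r_1(u)-r_2(u)+|\{v\in Q:v\succ u\}|.
$$
When $u$ is in $R$, the vertices counted by the last term are in $R$ by assertion (i). By assertion (ii), Lemma~\ref{lem.adaptive} applies to $R$ with $b=24p$, and it provides $\beta$ on $R$ within the announced time.
\end{proof}

\begin{rem}\label{rem.inv}
Consider $k$ arbitrary permutations of length $p$ and let $q=kp$. Place $P$ at the bottom of $\pi_1$, split $Q$ into $k$ blocks of $p$ consecutive vertices, and obtain $\pi_2$ by applying one permutation to each block. Each vertex of $Q$ dominates all of $P$ and belongs to fewer than $p$ inversions, so \eqref{eq.g} is minimal when $S$ is empty. The rotation distance is then the total number of inversions of the $k$ permutations.
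\end{rem}

\section{Rotation distance and the vertex cover problem}\label{sec.hard}

In this section we prove Theorem~\ref{thm.hard}. The problem is in NP because, by Proposition~\ref{prop.swaps}, distances never exceed $\binom{n}{2}$.

As in \cite{Ito23}, we go through a weighted problem. Give each vertex $u$ of a connected graph $G$ on at least two vertices a positive integer weight $w(u)$. A paid swap of $u$ and $v$ now \emph{costs} $w(u)w(v)$, and a free swap costs nothing. A \emph{blow-up} $G'$ of $G$ is obtained by replacing each vertex $u$ with a clique or an independent set $V_u$ of size $w(u)$, and each edge $uv$ with all the edges between $V_u$ and $V_v$. Fix an arrangement of each set $V_u$ and substitute it for $u$ in $\pi_1$ and $\pi_2$. This gives two orders $\pi_1'$ and $\pi_2'$ on $G'$. The following lemma and the averaging argument that proves it are due to Ito et al.\ \cite{Ito23}, who use cliques only.

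\begin{lem}\label{lem.blowup}
The least cost of a sequence of swaps from $\pi_1$ to $\pi_2$ is the rotation distance of the search trees $T(\pi_1')$ and $T(\pi_2')$ on $G'$.
\end{lem}
\begin{proof}
A swap of $u$ and $v$ is simulated in $G'$ by $w(u)w(v)$ swaps between $V_u$ and $V_v$. If it is free, then so are these, because a path in $G'$ projects to a walk in $G$. Conversely, take a sequence of swaps from $\pi_1'$ to $\pi_2'$, pick one vertex in each set $V_u$ uniformly and independently, and restrict all the orders to these vertices. This gives a sequence from $\pi_1$ to $\pi_2$ on an induced copy of $G$, and a swap that is paid in this copy is paid in $G'$. For $u\neq v$, a swap between $V_u$ and $V_v$ survives with probability $1/(w(u)w(v))$. The expected cost is thus at most the number of paid swaps in $G'$. We conclude by Proposition~\ref{prop.swaps}.
\end{proof}

A split graph has a blow-up that is split, and a complete multipartite graph has one that is complete multipartite. It therefore suffices to prove that the weighted problem is NP-hard on these graphs with polynomially bounded weights. We reduce from the vertex cover problem \cite{Kar72}. Let $\Gamma$ be a graph with vertex set $U$ of size $\nu$ and with $r\geq1$ edges, and let $1\leq k\leq\nu$. The question is whether some set of at most $k$ vertices meets every edge of $\Gamma$.

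\begin{prop}\label{prop.split}
The weighted problem is NP-hard on split graphs with polynomially bounded weights.
\end{prop}
\begin{proof}
Let $M=2k(2r+\nu)+1$. The clique of $G$ consists of a vertex $o$ of weight $M^3$ and a vertex $z_y$ of weight $1$ for each $y\in U$. For each edge $e$ of $\Gamma$ and each end $y$ of $e$, there is a vertex $v_{e,y}$ of weight $M^2$ whose only neighbor is $z_y$. From top to bottom, $\pi_1$ lists the vertices $v_{e,y}$, the two vertices of each edge being consecutive, then $o$, and then the vertices $z_y$. The order $\pi_2$ is obtained by exchanging the two vertices of each edge. Put $D=(2k+1)M^3$ and note that $D<M^4$.

Suppose that $C$ is a vertex cover of size at most $k$. Move the vertices $z_y$ with $y\in C$ to the top. The two vertices of each edge can now be swapped for free, since one of them is below its only neighbor. Then move the vertices $z_y$ back. The cost is at most $2k(M^3+2rM^2+\nu)\leq D$.

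Conversely, take a sequence of cost at most $D$, and let $C$ be the set of the $y$ such that $z_y$ is at some time above $o$. Each of them costs at least $2M^3$, so $|C|\leq k$. Suppose that an edge $e=yy'$ misses $C$. Then $z_y$ and $z_{y'}$ are always below $o$, and a swap of $o$ with $v_{e,y}$ or $v_{e,y'}$ would be paid and cost $M^5$. These two vertices therefore stay above $o$, $z_y$, and $z_{y'}$. When they are swapped with one another, the swap is paid and costs $M^4$, a contradiction.
\end{proof}

We turn to complete multipartite graphs, whose parts we call \emph{colors}. A swap is then free exactly when the two vertices and all those below them have the same color.

\begin{rem}
An induced subgraph of a complete multipartite graph is connected or has no edge, so the search trees on such a graph are brooms. Any other connected graph has an edge $uv$ and a third vertex $w$ adjacent to neither of its ends. An order that ends with $w$, $u$, $v$ defines a search tree in which $u$ has a child and is incomparable with $w$. This tree is not a broom.
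\end{rem}

\begin{prop}\label{prop.multi}
The weighted problem is NP-hard on complete multipartite graphs with polynomially bounded weights.
\end{prop}
\begin{proof}
The weights are powers of an integer $M$ chosen below. The graph $G$ has the following vertices.
\begin{enumerate}
\item[(i)] For each $y\in U$, a vertex $z_y$ of color $y$ and weight $1$.
\item[(ii)] A vertex $o$ of weight $M$, with a color of its own.
\item[(iii)] For $1\leq i\leq r$, a group $A_i$ of four \emph{gadget vertices} of weight $M^2$. Call them $v_1,v_2,v_3,v_4$ from bottom to top in $\pi_1$. The color of $v_1$ and $v_3$ is one end of the $i$th edge of $\Gamma$, and that of $v_2$ and $v_4$ is the other end.
\item[(iv)] For $1\leq i\leq r$, a group $S_i$ of two \emph{separators} of weight $M^3$, which share a color used nowhere else.
\end{enumerate}
The vertices in (i) and (ii) are \emph{light} and the others are \emph{heavy}. From bottom to top, $\pi_1$ lists $o$, the vertices $z_y$, and the groups $A_1,S_1,\ldots,A_r,S_r$. The order $\pi_2$ is obtained by reversing the whole list of the heavy vertices. The table shows which paid swaps cost $M^t$ and defines a budget $N_t$ for them.
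$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
t & \text{swapped vertices} & N_t\\
\hline
6 & \text{two separators} & 4\binom{r}{2}\\
5 & \text{a separator and a gadget vertex} & 8r^2\\
4 & \text{two gadget vertices, or a separator and } o & \bigl(\binom{4r}{2}-r\bigr)+4r\\
3 & \text{a gadget vertex and } o\text{, or a separator and some } z_y & 4r+4r\nu\\
2 & \text{a gadget vertex and some } z_y & 4r(\nu-1)\\
1 & o\text{ and some } z_y & 2k\\
0 & \text{two of the vertices } z_y & r\nu+\nu^2
\end{array}
$$
Let $M=1+\max_tN_t$ and $D=\sum_tN_tM^t$. We claim that there is a sequence of cost at most $D$ if and only if $\Gamma$ has a vertex cover of size at most $k$.

Suppose that $C$ is such a cover. Process the groups in the order $A_1,S_1,A_2,\ldots$ as follows. Move the group down past the heavy vertices already processed, keeping its internal arrangement. If it is $S_i$, move its two vertices to the very bottom, swap them for free, and move them back just above the light vertices. If it is $A_i$, select two of its vertices with the same color $y\in C$ and bring them to the bottom of the group without exchanging them. Move $z_y$ to the very bottom. Move the selected vertices down until only $z_y$ is below them, swap them for free, and move them back just above the light vertices. Then finish reversing $A_i$ by swapping once each of its pairs not swapped yet. When all the groups are processed, restore the arrangement of the light vertices with as few swaps as possible.

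Any two heavy vertices are swapped exactly once, and one of these swaps is free in each group. A separator is swapped twice with each light vertex, a selected vertex twice with each light vertex of another color, and no other swap involves a heavy and a light vertex. The vertex $z_y$ is swapped with $o$ at most twice, and only if $y\in C$. Finally, there are at most $r\nu+\nu^2$ swaps among the vertices $z_y$. All the budgets are met.

Conversely, take a sequence of cost at most $D$, with $n_t$ paid swaps of cost $M^t$. Since $\sum_{j<t}N_jM^j<M^t$, we have $n_t\leq N_t$ as soon as $n_j=N_j$ for all $j>t$. We show successively, for $t=6,\ldots,2$, that $n_t\geq N_t$. Equality then holds at each step, and no paid swap of cost $M^t$ occurs beyond those we count.

\emph{Cost $M^6$.} The pairs of separators of different colors account for $N_6$ paid swaps. Hence, the two vertices of $S_i$ are swapped for free at some time $\tau_i$, when they are the two bottommost vertices.

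\emph{Cost $M^5$.} Each separator is swapped with each gadget vertex, which accounts for $N_5$ paid swaps. Each such pair is therefore swapped exactly once. Let $u\in A_i$ and $v\in A_j$ with $i<j$, and let $s\in S_i$. Both $u$ and $v$ are above $s$ at time $\tau_i$. As $u$ starts below $s$, it is above $s$ from $\tau_i$ on. As $v$ starts above $s$, it is above $s$ until $\tau_i$. Whenever $u$ and $v$ are consecutive, they are thus both above $s$, and all their swaps are paid.

\emph{Cost $M^4$.} Each separator reaches the bottom and is therefore swapped at least twice with $o$. Vertices of different groups $A_i$ account for at least $\binom{4r}{2}-6r$ paid swaps. Moreover, there are at least five paid swaps within each group $A_i$. Indeed, its four pairs of distinct colors give four of them. A fifth is immediate unless both $\{v_1,v_3\}$ and $\{v_2,v_4\}$ are swapped for free, each at a time when it is below the other pair. In that case, if $\{v_1,v_3\}$ goes first, then $v_2$ and $v_3$ are swapped at least three times, and otherwise $v_1$ and $v_2$ are. Altogether, $n_4\geq N_4$.

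As equality holds, there are only five paid swaps within $A_i$, so one of its six pairs is swapped for free. Call the vertices of this pair \emph{selected} and let $y_i$ be their color. It is an end of the $i$th edge of $\Gamma$.

\emph{Costs $M^3$ and $M^2$.} At the time of its free swap, a separator or a selected vertex is below all the light vertices of other colors. It is thus swapped at least twice with each of them. This gives $n_3\geq N_3$ and $n_2\geq N_2$. By equality, no swap of $z_{y_i}$ with a selected vertex of $A_i$ is paid.

It follows that $z_{y_i}$ is at some time below $o$. Indeed, let $u$ be a selected vertex of $A_i$. If $u$ is ever swapped with $z_{y_i}$, then this swap is free and both are below $o$. If not, $z_{y_i}$ is always below $u$, which is at some time below $o$. Hence, $z_y$ is swapped at least twice with $o$ for every $y$ in the vertex cover $C=\{y_1,\ldots,y_r\}$, and $2|C|\leq n_1\leq N_1=2k$.
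\end{proof}

Lemma~\ref{lem.blowup} and Propositions~\ref{prop.split} and~\ref{prop.multi} together prove Theorem~\ref{thm.hard}. The second reduction uses an unbounded number of colors, and does not settle the case of complete bipartite graphs.

\end{document}
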